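\documentclass[prb,amsmath,amssymb,eqsecnum,onecolumn]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\var{\mathop{\rm var}}

\begin{document}

\title{Conductance distribution in three dimensions beyond the two-parameter approximation: the Generalized DMPK equation with a full correlation matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Generalized Dorokhov-Mello-Pereyra-Kumar (DMPK) equation contains a matrix $K_{ab}$ of eigenvector correlations, which existing analytic solutions replace by two numbers. We obtain the conductance distribution in the insulating regime keeping the entire matrix. Up to an error that we bound in every moment, $\ln g$ is a constant plus a sum of independent exponential variables, with rates fixed by partial sums of $K$ and a single velocity. For power-law index dependence we evaluate the mean, all higher cumulants and the limiting distribution. The two-parameter result turns out not to be universal. Relative changes of the diagonal elements that vanish with system size produce any skewness between $0$ and $2$, and a variance growing as any power of $\langle-\ln g\rangle$ between $1/2$ and $1$.
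\end{abstract}

\maketitle

\section{Introduction}

The conductance of a long disordered wire has a log-normal distribution. In a three dimensional (3D) Anderson insulator, simulations find instead that the distribution of $\ln g$ stays asymmetric and that its variance grows more slowly than its mean.\cite{numerics} An analytic approach to these observations starts from the Landauer formula
\be
g=\sum_{a=1}^N {\rm sech}^2x_a,\qquad 0\le x_1\le\dots\le x_N,
\ee
and the Generalized DMPK (GDMPK) equation\cite{dmpk,mk,dmm} for the joint distribution of the $x_a$,
\be\label{gdmpk}
\frac{\partial p}{\partial t}=\frac14\sum_{a=1}^N K_{aa}\frac{\partial}{\partial x_a}\left[\frac{\partial}{\partial x_a}+\frac{\partial\Omega_a}{\partial x_a}\right]p,\qquad
\Omega_a=-\ln\sinh2x_a-\sum_{b\ne a}\gamma_{ab}\ln|\sinh^2x_a-\sinh^2x_b|.
\ee
Here $t=L_z/l$ is the length in units of the mean free path, all $x_a$ vanish at $t=0$, and $\gamma_{ab}=2K_{ab}/K_{aa}$. The symmetric matrix $K$ describes eigenvector correlations. An insulating cube of side $L$ has $N\sim L^2$, $K_{11}\sim1$ and $K_{12}\sim1/L$.\cite{mmw}

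Exact results are available for the isotropic equation of a wire.\cite{wire} Analytic work in 3D has used the two-parameter approximation, $K_{aa}=K_{11}$ and $K_{a\ne b}=K_{12}$.\cite{mmw,dm} Within it, Douglas and Muttalib\cite{dm} combined a resummed perturbation series with a mean-field calculation. They found $\var(\ln g)\sim\langle-\ln g\rangle/\ln\langle-\ln g\rangle$ and a skewness tending to about $1.1$. The measured matrix, however, depends on its indices: $\gamma_{1a}\propto1/(L\sqrt a)$, and $K_{11}-K_{aa}$ grows like $\sqrt a$.\cite{mmw} Moreover, a constant $K_{a\neq b}\sim1/L$ violates the unitarity condition $\sum_bK_{ab}=1$ by a factor of order $L$. A better model of $K$ was called for in Ref.~[\onlinecite{dmm}]. To our knowledge, the conductance distribution for a full matrix has been obtained only numerically, for $N=49$.\cite{bdm}

In this paper we keep the full matrix and show that
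\be\label{intro}
\ln g-\langle\ln g\rangle\simeq2\sum_k\frac{E_k-1}{r_k},\qquad r_k=2\sum_{a\le k}(\mu_a-V).
\ee
The $E_k$ are independent exponential variables of unit mean, $\mu_a\propto K_{aa}+2\sum_{b<a}K_{ab}$, and $V$ is the velocity of the lower edge of the spectrum. The precise statement, with its conditions and an error bound, is Eq.~(\ref{main}). No perturbative or mean-field step is involved. We then evaluate $V$ for matrices with power-law index dependence. The skewness found in Ref.~[\onlinecite{dm}] belongs to one member of a continuous family of limiting distributions, and neither the amplitude nor the functional form of the variance is fixed by $K_{11}$ and $K_{12}$.

Our method compares Eq.~(\ref{gdmpk}) with Brownian particles whose drifts depend on their rank. Their stationary gaps are independent exponential variables, as shown by Pal and Pitman\cite{pp} for finite systems and by Sarantsev and Tsai\cite{st} for infinite ones. The form of the rates $r_k$ comes from those works, and log-gamma laws are known to occur in such stationary states.\cite{tsai} A gas released from a point was studied for equally spaced drifts by Flack \textit{et al.},\cite{flack} who obtained its joint distribution, mean density and late crystalline stage. Our gas has general drifts and is not stationary. The main task is to prove that its lower edge is nevertheless in a moving equilibrium.

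Section II gives the mapping and bounds its error. In section III we show that the center of mass of the lowest eigenvalues moves almost deterministically, with a slowly varying velocity. This yields the distribution of the smallest eigenvalue in section IV and of the conductance in section V. We conclude in section VI. Appendix A evaluates the velocity.

\section{Mapping GDMPK on to a reflected Brownian motion}

Let $K_0$ be a reference value for the first diagonal elements, and put
\be
s=K_0t/2,\qquad \tau=K_0L_z/2l,\qquad \sigma_a^2=K_{aa}/K_0,\qquad k_{ab}=K_{ab}/K_0>0 .
\ee
For $K_0=K_{11}$ the disorder parameter of Ref.~[\onlinecite{dm}] is $\Gamma=1/(2\tau)$. With $h(y)=\coth y-1$ and independent standard Brownian motions $B_a$, the Langevin form\cite{bdm} of Eq.~(\ref{gdmpk}) is
\be\label{sde}
dx_a=\sigma_adB_a+\Big[\mu_a+\sigma_a^2h(2x_a)+\sum_{b\ne a}k_{ab}h(x_a+x_b)+\sum_{b<a}k_{ab}h(x_a-x_b)-\sum_{b>a}k_{ab}h(x_b-x_a)\Big]ds,
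\ee
where
\be
\mu_a=\sigma_a^2+2\sum_{b<a}k_{ab}.
\ee
Weakly repelling eigenvalues can touch, and we take the probability-conserving solution in which they reflect instantaneously. Since $K$ is symmetric, the force is the gradient of a concave function, so this solution exists and is unique.\cite{cepa} Its construction allows a further term along the inward normals at the boundary of the ordered region. That term has the favorable sign in the one place where we use Eq.~(\ref{sde}).

The $\mu_a$ need not increase with $a$. We therefore introduce
\be\label{lambda}
\lambda_a=\min_{k\ge a}\,\max_{j\le a}\frac{\mu_j+\dots+\mu_k}{k-j+1},
\ee
the slopes of the greatest convex minorant of the partial sums of $\mu$. They play the role of Lyapunov exponents. We also define
\be\label{w}
\Lambda=\ln\tau,\qquad\beta=\sqrt{\Lambda/\tau},\qquad w=\beta+\max_a\,\sup_y\sum_{b\ne a,\ |\lambda_b-y|\le\beta}k_{ab}.
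\ee
Thus $w$ measures the coupling of one channel to a narrow window of the Lyapunov spectrum. It is the small parameter of the mapping.

Throughout we assume that $\tau\ge3$ and that, for some constant $C_0$,
\be\label{assume}
N\le\tau^{C_0},\qquad0<\sigma_a\le C_0,\qquad w\le C_0,\qquad\lambda_1\ge1/C_0 .
\ee
We write $\|A\|_p=\langle|A|^p\rangle^{1/p}$ for $p\ge1$. The symbol $C$ denotes constants that depend only on $C_0$ and $p$ and, in the examples, on the other fixed parameters introduced there.

\subsection{The reflected motion}

Given continuous driving functions $U_a(s)$ with ordered initial values, there is a unique ordered path $X_1\le\dots\le X_N$ with\cite{tanaka}
\be\label{X}
X_a=U_a+I_{a-1}-I_a,\qquad I_0=I_N=0,
\ee
where each $I_a$ starts at zero, is continuous and nondecreasing, and grows only when $X_a=X_{a+1}$. Unless stated otherwise, $U_a=\sigma_aB_a+\mu_as$. Without noise the solution is $X_a=\lambda_as$. We need three properties.

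\textit{Contraction.} Let $D=X-X'$ be the difference of two solutions and let $F$ be smooth and convex. The impulse $dI_a$ contributes $[F'(D_{a+1})-F'(D_a)]dI_a$ to $d\sum_aF(D_a)$. This is nonpositive, because $X_a=X_{a+1}$ implies $D_{a+1}\le D_a$. The same holds for $dI'_a$. This familiar argument,\cite{tanaka,jr} applied to $F=|D|^q$, gives
\be\label{contr}
|D(s)|_q\le|D(0)|_q+\int_0^s\Big|\frac{d(U-U')}{ds'}\Big|_q\,ds',\qquad2\le q\le\infty,
\ee
where $|\cdot|_q$ is the $\ell^q$ norm. Suppose instead that $U_a-U'_a=\epsilon_aB_a$ with $|\epsilon_a|\le\epsilon$. Then It\^o's formula shows that $e^{-\theta^2\epsilon^2s/2}\sum_a\cosh\theta D_a$ is a supermartingale. The maximal inequality, optimized over $\theta$, gives
\be\label{noise}
{\rm Prob}\Big[\sup_{s'\le s}|D(s')|_\infty>y\Big]\le2Ne^{-y^2/(2\epsilon^2s)}.
\ee
Comparing with the noiseless solution for $s=1,2,4,\dots$ and adding the probabilities, we obtain a random variable $R\ge1$ with
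\be\label{R}
|X_a(s)-\lambda_as|\le R\sqrt{(1+s)\Lambda}\quad\text{for all }a\text{ and }s\le\tau,\qquad\|R\|_p\le C.
\ee

\textit{Comparison of partial sums.} Let $S_k=\sum_{a\le k}X_a=\sum_{a\le k}U_a-I_k$, and fix $m\le N$ and a constant $\eta$. Let $X'$ be any continuous ordered path for which $S'_k-\sum_{a\le k}U_a$ is nonincreasing for $k<m$. If
\be\label{comp}
S'_k\le S_k+k\eta
\ee
holds initially for all $k\le m$, and at all times for $k=m$, then it holds at all times for all $k\le m$.

To prove this, take $\epsilon>0$ and consider $S'_k-S_k-k\eta-\epsilon[1+k(m-k)]$. Suppose it first reaches zero at some time and some $k$, necessarily with $0<k<m$. Its second difference in $k$ is then nonpositive, so $X_{k+1}-X_k\ge X'_{k+1}-X'_k+2\epsilon>0$. Hence $I_k$ is constant near that time and the expression is nonincreasing there. This is a contradiction, and $\epsilon\to0$ gives the claim.

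Taking $m=N$ and $X'$ equal to the sum of two solutions, we find
\be\label{super}
S_k[U+U']\ge S_k[U]+S_k[U'].
\ee
Since $S_k$ is also positively homogeneous, it is a concave functional of $U$, including the initial positions.

\textit{Monotonicity.} If two solutions have the same driving increments and the first starts with larger gaps, then over every time interval its $I_a$ have smaller increments. Both inequalities are meant in the weak sense. This is the comparison theorem for the Skorokhod problem in an orthant,\cite{mono} applied to the gaps.

\subsection{Accuracy of the mapping}

We drive $x$ and $X$ by the same noise and estimate $\Delta=\sup_{s\le\tau}|x-X|_\infty$. Let $H=\sup_{s\le\tau}(-X_1)$, so that $0\le H\le CR^2\Lambda$ by Eq.~(\ref{R}). The difference $D_a=x_a-X_a-H$ has no Brownian part, and we can argue path by path. Because the $X_a+H$ are nonnegative and ordered,
\be\label{Dineq}
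D_a\le x_a,\qquad D_b\pm D_a\le x_b\pm x_a\quad(a<b).
\ee
Consider $\Phi=\sum_a\cosh\theta D_a$ with $\theta>0$. All reflection terms contribute nonpositively to $d\Phi$, as above. This includes a reflection at $x_1=0$, where $D_1\le0$. The pair forces in Eq.~(\ref{sde}) combine into terms
\begin{eqnarray}
\theta k_{ab}h(x_b\pm x_a)(\sinh\theta D_b\pm\sinh\theta D_a)
&=&\theta k_{ab}h(x_b\pm x_a)\tanh\frac{\theta(D_b\pm D_a)}2\,(\cosh\theta D_b+\cosh\theta D_a)\nonumber\\
&\le&\tfrac12\theta^2k_{ab}e^{-(x_b-x_a)}(\cosh\theta D_b+\cosh\theta D_a).
\end{eqnarray}
We used Eq.~(\ref{Dineq}) and $yh(y)\le e^{-y}$, which removes the singularity of the force. The force $h(2x_a)$ is treated in the same way. Therefore
\be
d\Phi\le\theta^2M\Phi\,ds,\qquad M=C_0^2e^{-2x_1}+\max_a\sum_{b\ne a}k_{ab}e^{-|x_a-x_b|}.
\ee
Now $\Phi(0)\le Ne^{\theta H}$ and $\Phi\ge\frac12e^{\theta|D|_\infty}$. Integrating and optimizing over $\theta$ gives
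\be\label{Delta1}
\Delta\le2H+2\Big(\ln(2N)\int_0^\tau M\,ds\Big)^{1/2}.
\ee

It remains to bound $M$. We have $|x_a-\lambda_as|\le\rho\equiv\Delta+R\sqrt{(1+s)\Lambda}$, and so
\be
e^{-|x_a-x_b|}\le\int_0^\infty dy\,e^{-y}\,\mathbf 1\big[s|\lambda_a-\lambda_b|\le2\rho+y\big].
\ee
Likewise $e^{-2x_1}\le\min(1,e^{2\rho-2\lambda_1s})\le(2\rho+1)/(2\lambda_1s)$. Covering the range of $\lambda_b$ by the windows of Eq.~(\ref{w}) gives $M\le Cw[1+(2\rho+1)/(\beta s)]$. For $s<1/N$ we use $M\le CN$ instead. The result is $\int_0^\tau M\,ds\le Cw(R\tau+\Delta\sqrt{\tau\Lambda})$. Solving Eq.~(\ref{Delta1}) for $\Delta$, we obtain
\be
\Delta\le C\big(R^2\Lambda+\sqrt{Rw\tau\Lambda}+w\sqrt{\tau\Lambda^3}\big).
\ee
Finally, $e^{-2x_1}\le g\le4Ne^{-2x_1}$, so that
\be\label{map}
\|\ln g+2X_1(\tau)\|_p\le C\sqrt{w\tau\Lambda^3}.
\ee

\section{The center of mass of the lowest eigenvalues}

Fix $2\le m\le N$ and let $\varepsilon=\max_{a\le m}|\sigma_a-1|$. From now on we replace the noise amplitudes $\sigma_1,\dots,\sigma_m$ in $X$ by $1$, leaving the drifts unchanged. By Eq.~(\ref{noise}), this adds at most $C\varepsilon\sqrt{\tau\Lambda}$ to the right side of Eq.~(\ref{map}). We define
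\be\label{V}
Y(s)=S_m(s)/m,\qquad\phi(s)=\langle Y(s)\rangle,\qquad V=\phi'(\tau).
\ee
We first show that the derivative exists and varies slowly.

\subsection{Mean position}

At any positive time the gaps are at least as large as their initial value, zero. By monotonicity and the Markov property, the increments of $\langle I_m\rangle$ are nonincreasing in time. Hence $\phi$ is convex.

A bound in the opposite direction follows from scaling. Let $f(t,u)$ be the mean of $Y(1)$ for the driving $t\mu_as+u\sigma_aB_a(s)$, with $t,u\ge0$. Brownian scaling gives $\phi(s)=f(s,\sqrt s)$. By Eq.~(\ref{super}), $f$ is concave and $f(t,u+u')\ge f(t,u)+u'f(0,1)$ for $u'\ge0$. By Eq.~(\ref{noise}), $f(0,1)\ge-c_*$ with $c_*=C\sqrt\Lambda$. Put $s=(s_1+s_2)/2$ and $\bar u=(\sqrt{s_1}+\sqrt{s_2})/2\le\sqrt s$. Then
\be
\tfrac12[\phi(s_1)+\phi(s_2)]\le f(s,\bar u)\le\phi(s)+c_*(\sqrt s-\bar u).
\ee
This says that $\phi(s)+c_*\sqrt s$ is concave.

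The two properties together imply that $\phi$ is differentiable for $s>0$, that $\phi'$ is nondecreasing, and that $\phi'+c_*/(2\sqrt s)$ is nonincreasing. Equation~(\ref{noise}) gives $\phi'(\infty)=\bar\lambda\equiv m^{-1}\sum_{a\le m}\lambda_a$. Therefore
\be\label{Vbound}
\bar\lambda-C\beta\le V\le\bar\lambda .
\ee
They also show that the tangent $T(s)=\phi(\tau)+V(s-\tau)$ obeys
\be\label{tangent}
0\le\phi(s)-T(s)\le\frac{c_*(\sqrt\tau-\sqrt s)^2}{2\sqrt\tau}\le\frac{c_*(\tau-s)^2}{\tau^{3/2}},\qquad0\le s\le\tau .
\ee

\subsection{Fluctuations}

Shift the Brownian paths by a function $b(s)$ with $b(0)=0$. By Eq.~(\ref{contr}) with $q=2$, $Y(s)$ changes by at most $C\sqrt{s/m}\,(\int|\dot b|_2^2)^{1/2}$. The Gaussian concentration inequality\cite{ledoux} then gives
\be
{\rm Prob}\big[|Y(s)-\phi(s)|>y\big]\le2e^{-my^2/(Cs)}.
\ee
To make this uniform in $s$, write $m(Y-\phi)=\sum_{a\le m}B_a-(I_m-\langle I_m\rangle)$. At each $s\le\tau$, the variable $I_m-\langle I_m\rangle$ thus has Gaussian tails on the scale $\sqrt{m\tau}$. Also $\langle I_m(\tau)\rangle=\tau\sum_{a\le m}\mu_a-m\phi(\tau)\le\tau^C$. We can therefore choose a grid of at most $\tau^C$ times, between which $\langle I_m\rangle$ grows by at most $1$. Since $I_m$ is monotone, its largest deviation exceeds the largest one on the grid by at most $1$. A union bound on the grid and the maximal inequality for $\sum_{a\le m}B_a$ give
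\be\label{rigid}
\Big\|\sup_{s\le\tau}|Y(s)-\phi(s)|\Big\|_p\le C\sqrt{\tau\Lambda/m}.
\ee

\section{Distribution of the smallest eigenvalue}

By Eq.~(\ref{comp}), the higher channels act on $X_1$ only through $Y$, which we have shown to be close to a straight line near $s=\tau$. We can therefore compare with a closed system of $m$ particles. Assume that, for some $v>0$,
\be\label{rates}
r_k\equiv2\sum_{a\le k}(\mu_a-V)\ge kv,\qquad1\le k<m.
\ee

\subsection{Upper and lower bounds}

Let $\hat X$ be the reflected motion of $m$ particles with noises $B_1,\dots,B_m$. The first $m-1$ drifts are $\mu_1,\dots,\mu_{m-1}$, and the last is chosen so that the average drift is $V$. Since all $r_k$ are positive, the gaps $z_k=\hat X_{k+1}-\hat X_k$ have the reversible stationary density\cite{pp} $\prod_{k<m}r_ke^{-r_kz_k}$. We start them in this state, independently of the noise, and start the center of mass $\hat Y$ at $T(0)$. Then
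\be\label{hat}
\hat Y(s)=T(s)+\frac1m\sum_{a\le m}B_a(s),\qquad\hat X_1(\tau)=\hat Y(\tau)-\sum_{k<m}\Big(1-\frac km\Big)\frac{E_k}{r_k},
\ee
where the $E_k=r_kz_k(\tau)$ are independent exponential variables of unit mean. Let
\be
\eta=\sup_{s\le\tau}\big(|Y-\phi|+|\hat Y-T|\big).
\ee
By Eqs.~(\ref{rigid}) and (\ref{hat}), $\|\eta\|_p\le C\sqrt{\tau\Lambda/m}$.

Because $T\le\phi$, we have $\hat Y\le Y+\eta$ on $[0,\tau]$. Initially $\hat S_k\le kT(0)\le0=S_k$. Equation~(\ref{comp}) therefore gives
\be\label{lower}
X_1(\tau)\ge\hat X_1(\tau)-\eta .
\ee
For the upper bound, take $\delta\le\tau$. Let $X^\circ$ have the same driving increments as $\hat X$, but start at time $\tau-\delta$ with all particles at $\hat Y(\tau-\delta)$. Its center of mass remains equal to $\hat Y$. By Eq.~(\ref{tangent}), $Y\le\hat Y+\eta+c_*\delta^2/\tau^{3/2}$ on $[\tau-\delta,\tau]$. Since $S_k\le kY$, Eq.~(\ref{comp}) applies again and gives
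\be\label{upper}
X_1(\tau)\le\hat X_1(\tau)+Q+\eta+c_*\delta^2/\tau^{3/2},\qquad Q\equiv X_1^\circ(\tau)-\hat X_1(\tau).
\ee
The same comparison gives $Q\ge0$. Also $Q\le\hat Y(\tau)-\hat X_1(\tau)$, so $\|Q\|_p\le Cv^{-1}\ln m$ for every $p$.

\subsection{Relaxation to the stationary state}

The last term of Eq.~(\ref{upper}) forces $\delta$ to be short, so we need a relaxation time that grows only logarithmically with $m$.

An exponential variable of rate $r$ satisfies the Poincar\'e inequality $\var F\le4r^{-2}\langle F'^2\rangle$, and such inequalities extend to products.\cite{ledoux} For a function of the gaps, $\partial F/\partial z_k=-\sum_{a\le k}\partial F/\partial\hat X_a$. Equation~(\ref{rates}) and Hardy's inequality, $\sum_k(k^{-1}\sum_{a\le k}u_a)^2\le4\sum_au_a^2$, then give in the stationary state
\be
\var F\le\sum_{k<m}\frac4{r_k^2}\Big\langle\Big(\frac{\partial F}{\partial z_k}\Big)^2\Big\rangle\le\frac{16}{v^2}\sum_{a\le m}\Big\langle\Big(\frac{\partial F}{\partial\hat X_a}\Big)^2\Big\rangle .
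\ee
The last sum is twice the Dirichlet form of the gap process. Its spectral gap is thus at least $v^2/32$ for every $m$.

Let $G(z)$ be the mean of $\hat X_1-\hat Y$ after a time $\delta$, starting from gaps $z$. At $\delta=0$ its stationary variance is at most $\sum_kr_k^{-2}\le4/v^2$. Hence $\var G\le4v^{-2}e^{-v^2\delta/16}$.

We need $G$ at the exceptional point $z=0$, because $\langle Q\rangle=G(0)-\langle G\rangle$. The function $G$ is Lipschitz by Eq.~(\ref{contr}) and concave by Eq.~(\ref{super}). Thus $G(0)\le G(z)-z\cdot\nabla G(z)$ almost everywhere. Averaging over $z$ and integrating by parts, we find
\be
\langle Q\rangle\le-\Big\langle G\sum_{k<m}(r_kz_k-1)\Big\rangle\le\sqrt{m\var G}\le\frac{2\sqrt m}v\,e^{-v^2\delta/32}.
\ee
We choose $\delta=Av^{-2}\ln m$, with $A$ a large constant depending on $p$. The inequality $\langle Q^p\rangle^2\le\langle Q\rangle\langle Q^{2p-1}\rangle$ then gives $\|Q\|_p\le C/(v\sqrt m)$. If $\delta\le\tau$, this is at most $C\sqrt{\tau/m}$. In that case Eqs.~(\ref{hat})--(\ref{upper}) yield
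\be\label{X1}
\Big\|X_1(\tau)-\phi(\tau)+\sum_{k<m}\Big(1-\frac km\Big)\frac{E_k}{r_k}\Big\|_p\le C\sqrt{\frac{\tau\Lambda}m}+C\frac{\sqrt\Lambda\,\ln^2m}{v^4\tau^{3/2}}.
\ee

\section{Distribution of conductance}

We combine Eqs.~(\ref{map}) and (\ref{X1}) and subtract the mean. For independent exponential variables, $\|\sum_ku_k(E_k-1)\|_p\le C|u|_2$. The factors $1-k/m$ can therefore be dropped from the centered sum at a cost $C/(v\sqrt m)$. We arrive at the central result of the paper.

\textit{Let $K$ be any symmetric matrix with positive elements obeying Eq.~(\ref{assume}), let $2\le m\le N$, and suppose that Eq.~(\ref{rates}) holds with the velocity $V$ of Eq.~(\ref{V}). Then for every $p\ge1$}
\be\label{main}
\Big\|\ln g-\langle\ln g\rangle-2\sum_{k<m}\frac{E_k-1}{r_k}\Big\|_p\le C\mathcal E,\qquad
\mathcal E=\sqrt{w\tau\Lambda^3}+\Big(\varepsilon+\frac1{\sqrt m}\Big)\sqrt{\tau\Lambda}+\frac{\sqrt\Lambda\,\ln^2m}{v^4\tau^{3/2}}.
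\ee

The condition $\delta\le\tau$ is not needed here. If it fails, the last term of $\mathcal E$ exceeds a constant times both $\sqrt{\tau\Lambda}$ and $1/v$, and the bound follows from Eqs.~(\ref{R}) and (\ref{map}). When it holds, as in all our examples, we also have
\be\label{mean}
\langle\ln g\rangle=-2\phi(\tau)+O(\mathcal E+v^{-1}\ln m).
\ee

Let $Z_j=\sum_{k<m}r_k^{-j}$. Whenever $\mathcal E=o(\sqrt{Z_2})$, the $j$th cumulant of $\ln g$ is
\be
\kappa_j=2^j(j-1)!\,Z_j+o(Z_2^{j/2}),\qquad j\ge2 .
\ee
Two consequences do not depend on the details of $K$. The limiting skewness $\chi=2Z_3/Z_2^{3/2}$ lies between $0$ and $2$. The limiting excess kurtosis $6Z_4/Z_2^2$ is at least $3\chi^2/2$, because $Z_3^2\le Z_2Z_4$.

\subsection{Power-law index dependence}

Consider a cube, so that $N/\tau^2$ stays between two positive constants as $\tau\to\infty$. Fix $1/4<\alpha\le1$. We take matrices with bounded $\sigma_a$ and
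\be\label{class}
k_{ab}\le\frac{C|a-b|^{\alpha-1}}\tau,\qquad\mu_a=1+q_a+d_a,\qquad0\le q_a\le\frac{Ca^\alpha}\tau,\qquad q_b-q_a\ge\frac{b^\alpha-a^\alpha}{C\tau}\quad(a<b).
\ee
Here $q_a$ is the smooth part of the drift, to which both diagonal and off-diagonal elements contribute. The term $d_a$ describes additional structure in the first diagonal elements. We write it as
\be\label{ck}
d_a=\tfrac12v_0e_a,\qquad v_0=\sqrt{\frac{\ln\tau}{\alpha\tau}},\qquad c_k=k+e_1+\dots+e_k,
\ee
where $e_a$ is any fixed sequence that tends to zero and makes all $c_k$ positive. The two-parameter model has $\alpha=1$ and $e_a=0$. The index dependence reported in Ref.~[\onlinecite{mmw}] suggests $\alpha=1/2$, for which the row sums of $K$ stay bounded.

We first check that $w$ is small. Equation~(\ref{lambda}) gives $|\lambda_a-1-q_a|\le\max_b|d_b|\le C\beta$. A window in Eq.~(\ref{w}) therefore contains at most $J=C\tau\beta N^{1-\alpha}$ channels, and $w\le\beta+CJ^\alpha/\tau$. Since $\alpha(5/2-2\alpha)-1\le-7/32$, we get $w\le C\tau^{-1/5}$. Next, choose $m=\lceil\Lambda^4\rceil$. Equation~(\ref{class}) implies
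\be\label{sigma}
\sigma_a^2=1+d_a+O(a^\alpha/\tau),
\ee
so $\varepsilon\le C\beta$. In Appendix A we prove that
\be\label{Vfree}
\phi(\tau)=\tau-v_0\tau[1+o(1)],\qquad V=1-\tfrac12v_0[1+o(1)].
\ee
Hence $r_k=v_0c_k[1+o(1)]$ uniformly in $k<m$. As $\inf_kc_k/k>0$, Eq.~(\ref{rates}) holds with $v=v_0/C$. Then $v_0\mathcal E=O(\ln^2\Lambda/\Lambda)\to0$, and Eq.~(\ref{main}) gives
\be\label{limit}
\frac{v_0}2\big(\ln g-\langle\ln g\rangle\big)\longrightarrow\zeta\equiv\sum_{k=1}^\infty\frac{E_k-1}{c_k},
\ee
in distribution and with all moments. The mean and variance are
\be\label{meanvar}
\langle\ln g\rangle=-2\tau+2\sqrt{\frac{\tau\ln\tau}\alpha}\,[1+o(1)],\qquad
\var(\ln g)=\Big(2\alpha\sum_{k=1}^\infty\frac1{c_k^2}\Big)\frac{\langle-\ln g\rangle}{\ln\langle-\ln g\rangle}\,[1+o(1)].
\ee

The sum has a closed form when only $K_{11}$ is displaced. Put $e_1=\nu-1$ with $\nu>0$, and $e_a=0$ for $a>1$, so that $c_k=k+\nu-1$. The Weierstrass product gives $\langle e^{z\zeta}\rangle=e^{z\psi(\nu)}\Gamma(\nu-z)/\Gamma(\nu)$ for $z<\nu$, where $\Gamma(\cdot)$ and $\psi$ are the gamma and digamma functions. Thus $y=\zeta-\psi(\nu)$ has the generalized Gumbel distribution\cite{bertin}
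\be\label{gengumbel}
P(y)=\frac{\exp(-\nu y-e^{-y})}{\Gamma(\nu)},\qquad\chi=-\frac{\psi''(\nu)}{\psi'(\nu)^{3/2}}.
\ee
The skewness tends to $2$ as $\nu\to0$ and to $0$ as $\nu\to\infty$, so it takes every value in between. The relative change of $K_{11}$ responsible for this is only of order $\sqrt{\ln L/L}$.

For a smooth matrix, $\nu=1$. The skewness is then $12\sqrt6\,\pi^{-3}\sum_kk^{-3}\approx1.14$ for every $\alpha$, and the amplitude of the variance in Eq.~(\ref{meanvar}) is $\alpha\pi^2/3$. At $\alpha=1/2$ the variance is half of its two-parameter value. At $\alpha=1$ the skewness and the form of the variance agree with Ref.~[\onlinecite{dm}], but the correction to the mean is smaller than the mean-field one by a factor $\sqrt3$.

\subsection{Power-law variance}

The form of the variance can change as well. Take $N=\lfloor\tau^2\rfloor$, $m=\lfloor\sqrt\tau\rfloor$, $\nu>0$ and $u=\tau^{-\omega}$ with $1/4<\omega<1/2$. Let
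\be
k_{ab}=\frac1{\tau\sqrt{\max(a,b)}},\qquad\sigma_a^2=1+d_a,\qquad d_1=\frac{\nu u}2,\qquad d_2=\dots=d_m=\frac u2,\qquad d_{a>m}=0 .
\ee
Then $\mu_a=1+q_a+d_a$ with $q_a=2(a-1)/(\tau\sqrt a)$. Since $d_a\ge0$, we have $\lambda_a\ge1+q_a$. Choosing $k=\max(a,\lceil\tau\rceil)$ in Eq.~(\ref{lambda}) gives $\lambda_a\le1+q_a+C/\sqrt\tau$.

It follows that $\sqrt b$ varies by at most $C\tau\beta$ across a window in Eq.~(\ref{w}), so $w\le C\beta$. Equation~(\ref{Vbound}) gives $V=1+O(\beta)$, and $\beta=o(u)$. Hence $r_k=u(k+\nu-1)[1+o(1)]$ uniformly in $k<m$. With $\varepsilon\le Cu$ and $v=u/C$, the error is
\be
\mathcal E\le C\Lambda^{5/2}\big(\tau^{1/4}+\tau^{1/2-\omega}+\tau^{4\omega-3/2}\big)=o(\tau^\omega).
\ee
Therefore $\frac u2(\ln g-\langle\ln g\rangle)-\psi(\nu)$ converges, with all moments, to the distribution (\ref{gengumbel}). In particular,
\be\label{power}
\langle-\ln g\rangle\simeq2\tau,\qquad\var(\ln g)\simeq4\psi'(\nu)\,\tau^{2\omega}.
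\ee
The exponent $2\omega\in(1/2,1)$ and the skewness $\chi\in(0,2)$ can be chosen independently, although all ratios $K_{aa}/K_{11}$ tend to one.

\section{Summary and conclusion}

We have obtained the insulating conductance distribution of the GDMPK equation without reducing $K$ to two parameters. The result, Eq.~(\ref{main}), expresses $\ln g$ through the partial sums of the drifts $\mu_a$ and one velocity, with an explicit error bound. For the matrices of Eq.~(\ref{class}) it gives the limiting distribution (\ref{limit}) and the mean and variance (\ref{meanvar}).

These formulas show which predictions of the two-parameter model survive. A smooth index dependence with increasing drifts preserves the shape of the distribution and changes its width. Structure in the first diagonal elements, of relative size $\sqrt{\ln L/L}$, changes the shape. Somewhat larger structure, still vanishing with $L$, gives the power-law variance (\ref{power}). A measured skewness different from $1.1$, or a power law in this range, is therefore not by itself evidence against the equation. A test requires the differences $K_{aa}-K_{11}$ to a relative accuracy better than $\sqrt{\ln L/L}$.

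Our results concern Eq.~(\ref{gdmpk}) with a given $K$; we have not derived $K$ from a microscopic model. The error bound does not resolve variances of order $L^{1/2}$ or smaller. It also gives no information when the drifts decrease over a finite fraction of the channels so that $w$ is of order one, or near the Anderson transition, where $\tau$ is of order one. These cases remain open.

\appendix
\section{Velocity of the edge}

We prove Eq.~(\ref{Vfree}). Let $n=\lfloor\tau^{1/(2\alpha)}\rfloor$, so that $m\ll n\ll N$. It is enough to show that
\be\label{goal}
\phi(s)=s-\sqrt{2s\ln n}+o(\sqrt{\tau\Lambda})
\ee
for each fixed ratio $s/\tau\in[1/2,2]$. Indeed, the convex functions $u\mapsto[\phi(u\tau)-u\tau]/(v_0\tau)$ then converge to $-\sqrt u$. Their derivatives at $u=1$ must converge to $-1/2$.

We first remove the $d_a$ from the drifts. By Eq.~(\ref{contr}) with $q=2$, removing those with $a\le\sqrt m$ changes $Y$ by at most $Cv_0\tau m^{-1/4}$. By the same equation with $q=\infty$, removing the others changes it by $o(v_0\tau)$, since $e_a\to0$. Both changes are negligible. We also subtract the common drift $1$, which leaves the increasing drifts $q_a$.

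For an upper bound, delete all particles above the $n$th. By Eq.~(\ref{comp}), with $n$ in place of $m$, this can only increase $S_m$. The remaining particles have $q_a\le C/\sqrt\tau$ and, by Eq.~(\ref{sigma}), $\sigma_a=1+o(1)$. By Eqs.~(\ref{contr}) and (\ref{noise}), we may replace these values by $0$ and $1$ at a cost $o(\sqrt{\tau\Lambda})$. The resulting reflected motion has the law of $n$ independent Brownian motions listed in increasing order. Since $\ln m=o(\ln n)$, the average of the lowest $m$ has mean $-\sqrt{2s\ln n}\,[1+o(1)]$.

For a lower bound, put $\theta=\sqrt{(2\ln n)/s}$ and $\Xi=\sum_{a=1}^Ne^{-\theta X_a}$. The reflection terms cancel in $d\Xi$, whose drift is
\be
\sum_a\big(\tfrac12\theta^2\sigma_a^2-\theta q_a\big)e^{-\theta X_a}.
\ee
Let $n'=n\Lambda^{2/\alpha}$. For $a\le n'$, Eq.~(\ref{sigma}) gives $\sigma_a^2=1+o(1)$. For $a>n'$ we have $q_a\ge\Lambda^2/(C\sqrt\tau)\gg\theta$, and the coefficient is negative. The drift is therefore at most $\frac12\theta^2[1+o(1)]\,\Xi$.

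At the early time $s_0=\tau/\Lambda$, the bound (\ref{R}) for the present process reads $X_a\ge q_as_0-CR\sqrt\tau$. Moreover $\theta q_as_0\ge\Lambda^{3/2}/C\gg\ln N$ for $a>n'$. Thus $\ln\Xi(s_0)\le CR\sqrt\Lambda+\ln(n'+1)$. Jensen's inequality, conditional on the state at $s_0$, now gives
\be
\langle\ln\Xi(s)\rangle\le\langle\ln\Xi(s_0)\rangle+\tfrac12\theta^2s\,[1+o(1)]\le[2+o(1)]\ln n .
\ee
Since $Y\ge X_1\ge-\theta^{-1}\ln\Xi$, we obtain $\langle Y(s)\rangle\ge-\sqrt{2s\ln n}\,[1+o(1)]$. This matches the upper bound and proves Eq.~(\ref{goal}).

\end{document}
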